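# Global rigidity of alternating minimal surfaces in pseudo-hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie proved that the holonomy map is an immersion on the cyclic loci of Collier's components for $\mathrm{SO}_0(n,n+1)$. We prove that this map is proper and generically injective for every $n\ge3$, and that it is a proper embedding for $n=3$. The embedding follows from a global uniqueness theorem for alternating surfaces in $\mathbb H^{p,2}$, which holds for arbitrary representations and needs no hypothesis on divisors.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least $2$, with fundamental group $\Gamma$ and Teichmüller space $\mathcal T$. Fix $n\ge3$ and $1\le d\le n|\chi(S)|$.

Let $\mathcal F_d\to\mathcal T$ be the bundle whose fibre over $X$ consists of the isomorphism classes of triples $(\mathcal M,\mu,\nu)$. Here $\mathcal M$ is a line bundle of degree $d$, $0\ne\mu\in H^0(\mathcal K^n\mathcal M^{-1})$ and $\nu\in H^0(\mathcal K^n\mathcal M)$. Each triple defines a stable cyclic $\mathrm{SO}_0(n,n+1)$-Higgs bundle. Its holonomy lies in Collier's component $\mathcal X_d$ of the character variety [C], which is the Hitchin component when $d$ is maximal. This defines a mapping-class-group-equivariant map
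$$\Psi:\mathcal F_d\longrightarrow\mathcal X_d .$$

### Previous results

The main theorem of Nie [N, §1.3] is that **$\Psi$ is an immersion**. It extends Labourie's theorem for Hitchin components [L]. Nie deduces it from the infinitesimal rigidity of certain minimal surfaces in pseudo-hyperbolic space, called A-surfaces, under a hypothesis on the divisors of their holomorphic data.

The subsequent rigidity theorems for these objects are also infinitesimal.

- Collier and Toulisse [CT] treat alternating holomorphic curves in $\mathbb H^{4,2}$, with holonomy in $G_2'$. They point out that their result does not give global uniqueness on the intermediate components of their moduli space.
- Collier, Toulisse and Wentworth [CTW, Theorem G] obtain symplectic immersions at a large class of cyclic Higgs bundles.
- Li and Zhang [LZ] prove infinitesimal rigidity for irreducible cyclic and $n$-alternating surfaces, with no divisor hypothesis, including noncompact ones.

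Global uniqueness is known for maximal surfaces, which is the case $n=2$ [CTT]. It is also known for $n=3$ with $d$ maximal, where the image of $\Psi$ is the $G_2'$-Hitchin component [L, N]. Both are rank-two results; in higher rank, equivariant minimal surfaces in the symmetric space need not be unique [SS]. For a different family of cyclic Higgs bundles, the minimal Slodowy slices, Bronstein, Davalo and Li [BDL] prove that the holonomy map has closed image.

### New results

**Theorem 1.** *Let $n\ge3$ and $1\le d\le n|\chi(S)|$.*

1. *The map $\Psi$ is proper.*
2. *There is a closed, nowhere dense, real-analytic subset $\mathcal D\subset\mathcal F_d$ such that $\Psi^{-1}(\Psi(z))=\{z\}$ for every $z\notin\mathcal D$.*
3. *If $n=3$, then $\Psi$ is injective. It is therefore a proper embedding for every $d$.*

The injectivity in part 3 is a special case of the next theorem. Alternating surfaces are defined in §2. They include all of Nie's A-surfaces in $\mathbb H^{4,2}$ that are not totally geodesic.

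**Theorem 2.** *Let $p\ge3$ and let $\rho:\Gamma\to\mathrm O(p,3)$ be any representation. If $F,F':\widetilde S\to\mathbb H^{p,2}$ are $\rho$-equivariant $3$-alternating surfaces, then*
$$F'=c\circ F\circ\phi,$$
*where $\phi$ is a $\Gamma$-equivariant diffeomorphism of $\widetilde S$ and $c\in\mathrm O(p,3)$ centralizes $\rho$. If $\rho$ preserves no isotropic $3$-plane, then $c=\pm\mathrm{Id}$.*

In particular, a representation into $G_2'$ that is irreducible on $\mathbb R^{4,3}$ has at most one equivariant alternating holomorphic curve, up to reparametrization and the antipodal map. This holds on every component considered in [CT].

The centralizer cannot be omitted. Let a Fuchsian group act diagonally on $\mathbb R^{2,1}\oplus\mathbb R^{1,2}$, where the second form is the negative of the first. Then the maps $x\mapsto(x\cosh t,\,x\sinh t)$ on $\mathbb H^2$ are all equivariant and $3$-alternating.

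For $n\ge4$, I do not prove that $\mathcal D$ is empty. Remark 6 gives an explicit region of injectivity for $n=4$.

### Facts used about $\Psi$

Besides Nie's immersion theorem, we use the following.

**(F1)** [N, §6.1] A point of $\mathcal F_d$ over $X$ has irreducible holonomy $\rho$. It determines a $\rho$-equivariant A-surface whose induced metric is conformal to $X$. This surface lies in $\mathbb H^{n,n}$ for even $n$ and in $\mathbb H^{n+1,n-1}$ for odd $n$. Its forms $a_2,\dots,a_{n-1}$, defined in §2, vanish nowhere.

**(F2)** [C], [N, §6.2] Let $\mathcal E_d\to\mathcal F_d$ be the vector bundle with fibre $\bigoplus_{j=1}^{n-1}H^0(\mathcal K^{2j})$. Then $\Psi$ extends from the zero section to a smooth map $\mathcal E_d\to\mathcal X_d$ that is a diffeomorphism on the fibre over each $X\in\mathcal T$. Hence $\mathcal E_d\cong\mathcal T\times\mathcal X_d$. In particular, $\mathcal F_d$ embeds as a closed subset of $\mathcal T\times\mathcal X_d$, and $\Psi$ is a homotopy equivalence.

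**(F3)** The map $\Psi$ is real analytic. Indeed, the Higgs bundles are stable and vary holomorphically over $\mathcal F_d$. The nonabelian Hodge map is real analytic on the joint moduli space of stable Higgs bundles over $\mathcal T$ [CTW, §1].

## 2. Alternating surfaces

Write $\mathbb H^{p,q}=\{x\in\mathbb R^{p,q+1}:\langle x,x\rangle=-1\}$. A representation $\rho:\Gamma\to\mathrm O(p,q+1)$ defines a flat bundle $(V,D)$ over $S$. An equivariant spacelike immersion $F:\widetilde S\to\mathbb H^{p,q}$ is a section of $V$. Let $g$ be its induced metric, and identify $TS$ with $dF(TS)$.

We call $F$ **$n$-alternating** if there is an orthogonal splitting $V=L_0\oplus\dots\oplus L_n$ with the following properties.

- $L_0=\mathbb RF$ and $L_1=TS$. The bundles $L_1,\dots,L_{n-1}$ are oriented of rank two; $J$ denotes rotation by $\pi/2$ in each.
- $L_j$ is positive definite for odd $j$ and negative definite for even $j$. Changing the sign on the even summands gives a positive definite metric $h$. Norms and adjoints refer to $h$.
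- $D=\nabla+A$, where $\nabla$ preserves the splitting and $h$, and $A=\sum_{j=1}^n(a_j+a_j^*)$ with $a_j\in\Omega^1(\mathrm{Hom}(L_{j-1},L_j))$. These forms satisfy
$$a_j(Jv)=Ja_j(v)\quad(1\le j\le n-1),\qquad a_j(Jv)=a_j(v)J\quad(2\le j\le n).\tag{1}$$

By [N, §4.2], every A-surface not contained in a pseudo-hyperbolic subspace of codimension four has this structure. As in [LZ], we allow $L_n$ to have any rank.

Put
$$N^+=L_3\oplus L_5\oplus\cdots,\qquad N^-=L_2\oplus L_4\oplus\cdots,\qquad V^-=L_0\oplus N^-.$$
For an oriented orthonormal tangent frame $(e_1,e_2)$, define
$$b_j=\operatorname{tr}\big(a_j(e_1)^*a_j(e_1)\big),\qquad Q=A(e_1)^2+A(e_2)^2 .$$
These are independent of the frame, and $b_1=1$.

For $1\le j\le n-1$, write $R^\nabla(e_1,e_2)=-K_jJ$ on $L_j$. Thus $K_1$ is the Gauss curvature of $g$. By convention, $K_0=K_n=0$.

The next lemma restates Nie's structure equations for $L_n$ of arbitrary rank.

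**Lemma 3.**

*(a) $K_j=b_{j+1}-b_j$ for $1\le j\le n-1$.*

*(b) Where $b_j>0$, we have $\frac12\Delta\log b_j\ge K_1+K_{j-1}-K_j$, with equality if $j<n$.*

*(c) $Q$ preserves the splitting. It equals $2$ on $L_0$, equals $b_j+b_{j+1}$ on $L_j$ for $1\le j\le n-1$, and is at most $2b_n$ on $L_n$.*

*Proof.* Flatness gives $d^\nabla A=0$ and $R^\nabla(e_1,e_2)=-[A(e_1),A(e_2)]$. A symmetric endomorphism $B$ of a Euclidean plane satisfies $BJ+JB=(\operatorname{tr}B)J$. Together with (1), this gives (a) and the diagonal blocks of $Q$ on $L_1,\dots,L_{n-1}$.

The blocks of $Q$ on $L_0$ and $L_n$ are $2$ and $2a_n(e_1)a_n(e_1)^*$. The off-diagonal blocks vanish because $a_{j+1}(e_2)a_j(e_2)=-a_{j+1}(e_1)a_j(e_1)$. This proves (c).

Part (b) is trivial for $j=1$. For $2\le j<n$, the relations (1) and $d^\nabla a_j=0$ say that $a_j$ is a holomorphic section of $L_1^{-1}L_{j-1}^{-1}L_j$. This gives the equality.

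For $j=n$, take a conformal coordinate $z$ and a local holomorphic frame $\ell$ of $L_{n-1}^{1,0}$. By (1), $a_n(\partial_{\bar z})$ vanishes on $L_{n-1}^{1,0}$. Hence $\beta=a_n(\partial_z)\ell$ is a holomorphic section of $L_n\otimes\mathbb C$. On this bundle,
$$-R^\nabla(\partial_z,\partial_{\bar z})=|\ell|^{-2}(\beta\beta^*-\bar\beta\bar\beta^*).$$
The curvature inequality for holomorphic sections now gives
$$\partial_z\partial_{\bar z}\log|\beta|^2\ \ge\ \frac{|\beta|^4-|h(\beta,\bar\beta)|^2}{|\ell|^2|\beta|^2}\ \ge\ 0 .$$
Since $b_n$ is a constant multiple of $|\beta|^2/(|\ell|^2|\partial_z|^2)$, we obtain $\frac12\Delta\log b_n\ge K_1+K_{n-1}$. ∎

**Lemma 4.**

*(a) If $n=3$, then $b_3\le1$ and $b_2<1$.*

*(b) If $a_2,\dots,a_{n-1}$ vanish nowhere, then $1>b_2\ge b_3\ge\dots\ge b_n$.*

Part (b) is the estimate of Dai–Li [DL] and Nie [N, §5.1]. We include a short proof.

*Proof.* (a) Lemma 3 gives
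$$\tfrac12\Delta\log b_3\ge b_3-1,\qquad \tfrac12\Delta\log b_2=3b_2-b_3-2 .$$
The maximum principle gives $b_3\le1$. Hence $\frac12\Delta\log b_2\ge3(b_2-1)$, and so $b_2\le1$. By the strong maximum principle, either $b_2<1$ everywhere or $b_2\equiv1$. In the second case $K_1\equiv0$, which contradicts Gauss–Bonnet.

(b) For $1\le j\le n-1$, the function $u_j=\log(b_{j+1}/b_j)$ has the sign of $K_j$. Where it is finite,
$$\tfrac12\Delta u_j\ge2K_j-K_{j-1}-K_{j+1}.$$
If $\psi$ is smooth, nondecreasing and zero on $(-\infty,0]$, then $\int\psi(u_j)\Delta u_j\le0$. Let $\psi$ increase to the indicator function of $(0,\infty)$. The numbers $k_j=\int_S\max(K_j,0)$ then satisfy
$$2k_j\le k_{j-1}+k_{j+1},\qquad k_0=k_n=0.$$
So they all vanish, and every $K_j\le0$. Finally, $\frac12\Delta\log b_2\ge2(b_2-1)$, which gives $b_2<1$ as in (a). ∎

## 3. An area comparison

Nie shows that, to second order, area increases along $N^+$ and decreases along $N^-$. The following proposition is a global version of this saddle property. Its second step is the standard graph argument for complete spacelike submanifolds, used for surfaces in [CTT].

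Consider two conditions on an alternating surface:

- **(H$^+$)** $|A(v)\xi|\le|v||\xi|$ for all $v\in TS$ and $\xi\in N^+$.
- **(H$^-$)** $Q<2$ on $N^-$.

Primes denote the objects attached to a second surface $F'$.

**Proposition 5.** *Let $F,F'$ be alternating surfaces in $\mathbb H^{p,q}$, equivariant under the same representation. Suppose that $F$ satisfies* (H$^+$) *and $F'$ satisfies* (H$^-$). *Then*
$$\operatorname{Area}(S,g)\le\operatorname{Area}(S,g').$$
*If equality holds, then*
$$F'=\pm\big(\sqrt{1+|\xi|^2}\,F+\xi\big)\circ\phi .$$
*Here $\phi:(\widetilde S,g')\to(\widetilde S,g)$ is a $\Gamma$-equivariant isometry, and $\xi$ is a $\nabla$-parallel section of $N^+$ over $S$ with $|A(v)\xi|=|v||\xi|$ for all $v$.*

*Proof.* **Step 1: a complete spacelike $p$-manifold.** Let $M$ be the total space of $N^+\to S$, and let $\widetilde M$ be its pullback to $\widetilde S$. Both have dimension $p$. Define an equivariant map
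$$P:\widetilde M\to\mathbb H^{p,q},\qquad P(x,\xi)=rF(x)+\xi,\qquad r=\sqrt{1+|\xi|^2}.$$
Let $w$ be a tangent vector at $(x,\xi)$, with projection $v\in T_x\widetilde S$ and $\nabla$-vertical part $\eta\in N_x^+$. Then
$$dP(w)=\frac{h(\xi,\eta)}rF+r\,dF(v)+\eta+A(v)\xi .$$
The four terms lie in $L_0$, $L_1$, $N^+$ and $N^-$ respectively. By Cauchy–Schwarz,
$$\langle dP(w),dP(w)\rangle\ \ge\ |v|^2+\frac{|\eta|^2}{r^2}+\Big(|v|^2|\xi|^2-|A(v)\xi|^2\Big).\tag{2}$$
The last term is nonnegative by (H$^+$), so $P$ induces a Riemannian metric on $M$. The function $\log r$ is proper on $M$, and it is $1$-Lipschitz by (2). Therefore $M$ and $\widetilde M$ are complete.

**Step 2: intersection with negative subspaces.** Let $W\subset\mathbb R^{p,q+1}$ be a maximal negative definite subspace. Let $\Pi$ be the orthogonal projection onto the Euclidean $p$-space $W^\perp$. Then
$$\langle\Pi\,dP,\Pi\,dP\rangle\ge\langle dP,dP\rangle .$$
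Thus $\Pi\circ P$ is a local diffeomorphism that does not decrease lengths. Since $\widetilde M$ is complete and connected, it is a covering of $W^\perp$, hence a diffeomorphism.

It follows that exactly one point of $\widetilde M$ is sent into $W$ by $P$. By the implicit function theorem, this point depends smoothly on $W$.

Apply this with $W=V'^-_y$ for each $y\in\widetilde S$. We obtain a smooth map $\sigma:\widetilde S\to\widetilde M$, equivariant by uniqueness, such that $G=P\circ\sigma$ is a unit section of $V'^-$. Let $\phi:\widetilde S\to\widetilde S$ be the projection of $\sigma$. It commutes with $\Gamma$, so it descends to a self-map of $S$ homotopic to the identity.

**Step 3: comparison.** Regard $\phi$ as a map $(S,g')\to(S,g)$. In the decomposition $DG=\nabla'G+A'G$, the first term lies in $V'^-$ and the second in its orthogonal complement. Pull back (2) by $\sigma$ and take the $g'$-trace. This gives
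$$2\operatorname{Jac}\phi\ \le\ |d\phi|^2\ \le\ \operatorname{tr}_{g'}\langle DG,DG\rangle\ =\ h'(Q'G,G)-|\nabla'G|_{h'}^2\ \le\ 2.\tag{3}$$
The last inequality uses Lemma 3(c) and (H$^-$). Since $\phi$ has degree one, integrating (3) proves the area inequality.

Suppose the areas are equal. Then every inequality in (3) is an equality at every point. The last one forces $G=\pm F'$.

Also $\operatorname{Jac}\phi=1$ and $|d\phi|^2=2$. So $\phi$ is a local isometry of degree one, hence an isometry. We can therefore write $\sigma=\xi\circ\phi$ for a section $\xi$ of $N^+$. Equality in the second inequality of (3) forces the last two terms of (2) to vanish along this section. That is, $\nabla\xi=0$ and $|A(v)\xi|=|v||\xi|$. ∎

## 4. Global uniqueness for $n=3$

*Proof of Theorem 2.* Here $N^+=L_3$ and $N^-=L_2$. By Lemmas 3(c) and 4(a),
$$|A(v)\xi|=|a_3(v)^*\xi|\le\sqrt{b_3}\,|v||\xi|\le|v||\xi|\quad(\xi\in L_3),\qquad Q|_{L_2}=b_2+b_3<2.$$
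So every $3$-alternating surface satisfies both (H$^+$) and (H$^-$). Applying Proposition 5 in both directions shows that the two areas are equal.

Let $\phi$ and $\xi$ be given by the equality case. If $\xi=0$, then $F'=\pm F\circ\phi$ and we are done.

Otherwise, put $e=\xi/|\xi|$ and $\theta(v)=a_3(v)^*e$. Then $\theta:L_1\to L_2$ is an isometry, and it is complex antilinear by (1). Since $b_3\le1$, the form $a_3^*$ vanishes on $e^\perp\cap L_3$. Since $\nabla e=0$, we have $d^\nabla\theta=0$. Uniqueness of the Levi-Civita connection then shows that $\theta$ is parallel.

Define $T\in\operatorname{End}(V)$ by
$$TF=e,\qquad Te=F,\qquad T|_{L_1}=\theta,\qquad T|_{L_2}=\theta^*,\qquad T|_{e^\perp\cap L_3}=0 .$$
It is $\nabla$-parallel and skew-adjoint for $\langle\cdot,\cdot\rangle$. We check that it commutes with $A(v)$.

First, $A(v)TF=\theta(v)=TA(v)F$. Next, for $w\in L_1$,
$$A(v)Tw=g(v,w)e+a_2(v)^*\theta w,\qquad TA(v)w=g(v,w)e+\theta^*a_2(v)w .$$
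These agree because $\theta^*a_2(v)$ is an antilinear endomorphism of a Euclidean plane, and is therefore symmetric.

The bundle $L_0\oplus L_1\oplus L_2\oplus\mathbb Re$ is $A$-invariant, and $T^2=\mathrm{Id}$ on it. So commutation on $L_0\oplus L_1$ implies commutation on $T(L_0\oplus L_1)=\mathbb Re\oplus L_2$. Both operators vanish on the remaining summand.

Thus $DT=0$, and $T$ is an element of $\mathfrak{so}(p,3)$ commuting with $\rho$. Its $\pm1$-eigenspaces are invariant isotropic $3$-planes. Choosing $t$ with $\sinh t=|\xi|$, we get $F'=\pm\exp(tT)\,F\circ\phi$. ∎

*Injectivity in Theorem 1(3).* Suppose two points of $\mathcal F_d$ have the same image. After conjugation, their A-surfaces are equivariant under the same representation. By Theorem 2, their induced metrics differ by a diffeomorphism homotopic to the identity. By (F1), the two points lie over the same point of $\mathcal T$. By (F2), they coincide. ∎

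**Remark 6.** For $n=4$, every point of $\mathcal F_d$ satisfies (H$^-$), by Lemma 4(b). Condition (H$^+$) reads
$$\tfrac12b_3+\|a_4(v)\|_{\mathrm{op}}^2\le1\quad\text{for all unit vectors }v .$$
Proposition 5, applied in both directions, and (F2) show that $\Psi$ is injective on the subset where this holds. That subset is a neighbourhood of $\{\nu=0\}$. Indeed, when $\nu=0$ the map $a_4(v)$ is conformal, so the left side equals $(b_3+b_4)/2<1$.

## 5. Properness

Now $n\ge3$ is arbitrary, and all surfaces come from points of $\mathcal F_d$. Lemmas 3 and 4(b) give
$$-1\le K_1<0,\qquad Q\le2,\qquad Q<2\ \text{ on }F^\perp.\tag{4}$$
Since $a_1$ is parallel and $QF=2F$, we also have $\Delta F=2F$, where $F$ is viewed as a vector-valued function on $\widetilde S$.

We show that $F$ lies in the convex hull of the limit set. We then use this to bound the area, and finally the conformal structure.

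### 5.1. The limit cone

Every $\rho\in\mathcal X_d$ is $\Theta$-positive, and hence Anosov with respect to the stabilizer of an isotropic line [A+, BP, GLW]. Fix a Euclidean norm $\|\cdot\|$ on $\mathbb R^{p,q+1}$, and a hyperbolic structure $X_0$ on $S$ with length function $\ell_0$. We use three standard properties of such representations [GW, BCLS].

- **(A1)** There is a continuous equivariant map $\zeta$ from the circle $\partial\Gamma$ to the space of isotropic lines, with $\zeta(s)\not\perp\zeta(t)$ for $s\ne t$. It depends continuously on $\rho$ in the uniform topology.
- **(A2)** For every $v\in\zeta(t)$, we have $\inf_{\gamma\in\Gamma}\|\rho(\gamma)v\|=0$.
- **(A3)** The spectral radius of $\rho(\gamma)$ is at least $e^{c\ell_0(\gamma)}$, with $c>0$ locally uniform in $\rho$.

We recall a construction from [DGK]. For vectors $x,y,z$ spanning three distinct limit lines, let $\varepsilon$ be the sign of $\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle$. It is constant, because the space of unordered triples in a circle is connected. Hence $\zeta$ has a continuous unit lift $\hat\zeta$, unique up to a global sign, such that
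$$\varepsilon\langle\hat\zeta(s),\hat\zeta(t)\rangle>0\qquad(s\ne t).$$

Let $C$ be the convex cone generated by the image of $\hat\zeta$. For $s\neq t$, the linear form $\varepsilon\langle\cdot,\hat\zeta(s)+\hat\zeta(t)\rangle$ is positive on that compact image. So $C$ is closed and contains no line. The group $\rho(\Gamma)$ preserves $C$ up to sign, and $C$ has nonempty interior if $\rho$ is irreducible.

Expanding vectors of $C$ in terms of its generators gives:

**(∗)** We have $\varepsilon\langle v,w\rangle\ge0$ for all $v,w\in C$. Two nonzero vectors of $C$ are orthogonal only if they lie on the same line $\zeta(t)$.

**Lemma 7.** *The surface $F$ takes values in $C$ or in $-C$. In particular, $\varepsilon=-1$.*

*Proof.* This is a Perron–Frobenius argument. Passing to a cover of degree at most two, we may assume that $C$ is invariant.

Let $\mathcal L=\operatorname{tr}_gD^2$ act on sections of $V$. It is symmetric for the pairing $\int\langle\cdot,\cdot\rangle$, and $\mathcal LF=2F$. The connection dual to $D$ under $h$ is $\nabla-A$, so
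$$\int h\big((\mathcal L-2)s,s\big)=-\int\Big(|\nabla s|^2+h\big((2-Q)s,s\big)\Big).\tag{5}$$
Write $s=fF+s^\perp$ with $s^\perp\perp F$. By (4) and the Poincaré inequality, there is $\delta>0$ such that (5) is at most $-\delta\int|s|^2$ whenever $\int f=0$.

The flow $\partial_ts=(\mathcal L-2)s$ fixes $F$ and conserves $\int f=-\int\langle s,F\rangle$. Hence every solution converges in $L^2$ to a constant multiple of $F$.

On $\widetilde S$, this flow is $e^{-2t}$ times integration against the scalar heat kernel. The integral converges because equivariant functions grow at most exponentially. The heat kernel is positive, so the flow preserves the set of sections with values in $C$.

Using a partition of unity, choose a section $s_0$ with values in the interior of $C$. Let $cF$ be its limit under the flow. For small $\tau>0$, both sections $s_0\pm\tau F$ take values in $C$. Hence so do their limits $(c\pm\tau)F$. At least one of the two coefficients is nonzero, which proves the lemma. ∎

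### 5.2. The area bound

Let $z_i\in\mathcal F_d$ be a sequence such that $\Psi(z_i)$ converges. Choose representatives $\rho_i\to\rho$, with surfaces $F_i$ and induced metrics $g_i$. Choose the signs of the cones $C_i$ so that $F_i(\widetilde S)\subset C_i$.

By (A1), after passing to a subsequence, the lifts $\hat\zeta_i$ converge uniformly to a lift $\hat\zeta$ for $\rho$. Let $C$ be its cone; it also has $\varepsilon=-1$. A linear form positive on $C\setminus\{0\}$ is positive on $C_i\setminus\{0\}$ for large $i$. By Carathéodory's theorem, every limit of vectors $v_i\in C_i$ lies in $C$.

**Lemma 8.** *The areas of $(S,g_i)$ are bounded.*

*Proof.* Suppose that they tend to infinity along a subsequence.

**Step 1: large, almost flat balls.** By (4), a ball of radius $R$ in $(\widetilde S,g_i)$ has area at most $2\pi(\cosh R-1)$. Fubini and Gauss–Bonnet give
$$\int_S\Big(\int_{B(\tilde x,R)}|K_{g_i}|\Big)\,dA_{g_i}(x)\ \le\ 4\pi^2|\chi(S)|(\cosh R-1).$$
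So there are points $x_i\in\widetilde S$ and radii $R_i\to\infty$ with $\int_{B(x_i,R_i)}|K_{g_i}|\to0$.

Translating $x_i$ by an element of $\Gamma$, we may assume that
$$\|F_i(x_i)\|\le2\|\rho_i(\gamma)F_i(x_i)\|\qquad\text{for all }\gamma\in\Gamma.\tag{6}$$
Then $F_i(x_i)$ is bounded. Otherwise, a subsequence of $F_i(x_i)/\|F_i(x_i)\|$ converges to an isotropic unit vector $v\in C$. By (∗), $v$ lies on a limit line. By (A2), some $\gamma$ satisfies $\|\rho(\gamma)v\|<1/2$, which contradicts (6) for large $i$.

**Step 2: a flat limit.** The pointed surfaces $(\widetilde S,g_i,x_i)$ have bounded curvature and infinite injectivity radius. By Cheeger–Gromov compactness, a subsequence converges in $C^{1,\alpha}$ to a complete surface. In harmonic coordinates the metrics also converge weakly in $W^{2,2}$. By Step 1, the limit is flat.

Choose a basis of linear forms $\lambda$ that are positive on $C\setminus\{0\}$. For large $i$, each $\lambda\circ F_i$ is a positive solution of $\Delta u=2u$. The Cheng–Yau gradient estimate bounds $|d\log u|$ uniformly. So the maps $F_i$ are locally uniformly bounded, and by elliptic estimates a subsequence converges in $C^1_{\mathrm{loc}}$.

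Lifting to the universal cover of the limit, we obtain a map $E:\mathbb R^2\to C$ such that
$$\Delta E=2E,\qquad\langle E,E\rangle=-1,\qquad\langle\partial_aE,\partial_bE\rangle=\delta_{ab}.$$

**Step 3: no such map exists.** Every nonnegative solution of $\Delta u=2u$ on $\mathbb R^2$ is the integral of $e^{\sqrt2\,x\cdot\omega}$ against a finite positive measure on the unit circle [CL]. The representing measure is unique even among signed measures, as one sees from its Fourier coefficients. Applying this to the linear forms nonnegative on $C$, we get
$$E(x)=\int_{S^1}e^{\sqrt2\,x\cdot\omega}\,d\mathbf v(\omega)$$
for a measure $\mathbf v$ with values in $C$.

By (∗), the formula $m(I\times I')=-\langle\mathbf v(I),\mathbf v(I')\rangle$ defines a positive measure on $S^1\times S^1$. The identity $\langle E,E\rangle=-1$ becomes
$$\iint e^{\sqrt2\,x\cdot(\omega+\omega')}\,dm=1 .$$
Taking the Laplacian at $x=0$ shows that $m$ is supported on $\{\omega'=-\omega\}$. Hence
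$$\delta_{ab}=\langle\partial_aE,\partial_bE\rangle(0)=2\iint\omega_a\omega_b\,dm .$$
So the support of $m$ contains points $(\omega,-\omega)$ and $(\tilde\omega,-\tilde\omega)$ with $\omega,\tilde\omega$ linearly independent.

Choose open arcs $I\ni\omega$ and $\tilde I\ni\tilde\omega$ such that $\pm I$ and $\pm\tilde I$ are pairwise disjoint. The vector $\mathbf v(\tilde I)$ is nonzero, and it is orthogonal to both $\mathbf v(I)$ and $\mathbf v(-I)$. By (∗), these three vectors lie on one isotropic line. But
$$\langle\mathbf v(I),\mathbf v(-I)\rangle=-m\big(I\times(-I)\big)<0,$$
a contradiction. ∎

### 5.3. Proof of Theorem 1(1)

Keep the sequence $z_i$, and let $X_i\in\mathcal T$ be the point below $z_i$. By (4), $\|A_i(v)\|_{\mathrm{op}}\le\sqrt2\,|v|$. So the spectral radius of $\rho_i(\gamma)$ is at most $\exp(\sqrt2\,\ell_{g_i}(\gamma))$, where $\ell_{g_i}(\gamma)$ is the least length in the free homotopy class.

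By (A3) and Lemma 8, the extremal length of every simple closed curve satisfies
$$\operatorname{Ext}_{X_i}(\gamma)\ \ge\ \frac{\ell_{g_i}(\gamma)^2}{\operatorname{Area}(S,g_i)}\ \ge\ c_1\ell_0(\gamma)^2\ \ge\ c_2\operatorname{Ext}_{X_0}(\gamma),$$
with $c_1,c_2>0$ independent of $i$ and $\gamma$. The last inequality follows from compactness of the space of projective measured laminations.

Kerckhoff's formula [K] states that
$$e^{2d_{\mathcal T}(X_0,X_i)}=\sup_\gamma\frac{\operatorname{Ext}_{X_0}(\gamma)}{\operatorname{Ext}_{X_i}(\gamma)}.$$
So the $X_i$ stay in a compact subset of $\mathcal T$, and a subsequence of $(X_i,\Psi(z_i))$ converges. By (F2), $\mathcal F_d$ is closed in $\mathcal T\times\mathcal X_d$. Hence this subsequence of $z_i$ converges in $\mathcal F_d$. ∎

Together with §4 and Nie's immersion theorem, this also completes the proof of Theorem 1(3).

## 6. Generic injectivity

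By Nie's theorem, (F2), (F3) and §5, the following lemma applies to $\Psi$. It proves Theorem 1(2).

**Lemma 9.** *Let $f:M\to Y$ be a proper real-analytic immersion between connected manifolds, and suppose that $f$ is a homotopy equivalence. Then*
$$\mathcal D=\{z\in M:f^{-1}(f(z))\ne\{z\}\}$$
*is a closed, nowhere dense, real-analytic subset of $M$.*

*Proof.* Since $f$ is a proper immersion, every point of $f(M)$ has a small ball neighbourhood $U$ such that
$$f^{-1}(U)=U_1\sqcup\dots\sqcup U_k,$$
where $f$ embeds each $U_j$ onto a connected closed analytic submanifold $Y_j\subset U$. Then
$$\mathcal D\cap U_i=U_i\cap\bigcup_{j\ne i}f^{-1}(Y_j),$$
so $\mathcal D$ is closed and analytic. By the identity theorem, either $Y_i=Y_j$ or $Y_i\cap Y_j$ is nowhere dense in $Y_i$. It remains to exclude $Y_i=Y_j$ for $i\ne j$.

Identify two points of $M$ when they have the same image and determine the same germ of submanifold there. Over $U$, the quotient $M'$ is the disjoint union of the distinct $Y_j$. So $M'$ is a manifold, and $f$ factors as a finite covering $M\to M'$ followed by a map $f':M'\to Y$. We must show that this covering has degree one.

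The composition $\pi_1M\to\pi_1M'\to\pi_1Y$ is an isomorphism. Hence $\ker f'_*$ is a finite group whose order is the degree of the covering. Suppose it is nontrivial, and choose a subgroup $H$ of prime order.

The map $f'$ lifts to a map $\widetilde M/H\to\widetilde Y$, which is an isomorphism on $\pi_k$ for all $k\ge2$. Together with the classifying map, it gives a weak homotopy equivalence
$$\widetilde M/H\longrightarrow\widetilde Y\times K(H,1).$$
The right side has nonzero cohomology with coefficients in $H$ in arbitrarily high degrees. The left side is a finite-dimensional manifold. This contradiction proves the lemma. ∎
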